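\documentclass[10pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{parn}{}[section]
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title{Flexible charts on rigid affine cubic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of a theorem of Dubouloz: the complement
$S$ of a smooth conic and a tangent line in a smooth cubic surface is
rigid, while $S\times\A^2$ is flexible in codimension one. The proof covers
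$S$ by two Danielewski surfaces and transfers their additive group actions
to $S\times\A^2$ by means of a $2\times2$ matrix. It gives flexibility at
every point.
\end{abstract}
\maketitle

\section*{Introduction}

Rigidity and flexibility are the two extreme behaviours of a smooth complex
affine variety with respect to algebraic actions of the additive group
$\Ga$. A \emph{rigid} variety carries only the trivial action. On a
\emph{flexible} one, the velocity vectors of these actions span every
tangent space \cite{AFKKZ,AKZ}. If they do so away from a closed subset of
codimension at least two, the variety is \emph{flexible in codimension
one}. Dubouloz \cite{Dub15} discovered that taking the product with an
affine plane can lead from one extreme to the other. The purpose of this
article is to give a direct proof of his theorem, in the following form.

\begin{thm}\label{thm:Main}
Suppose that a plane $H\subset\PP^3$ cuts a smooth cubic surface $V$ along
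$D=L+C$, where $C$ is a smooth conic and $L$ is a line tangent to $C$. Then
the smooth affine surface $S=V\setminus D$ is rigid, and $S\times\A^2$ is
flexible. In particular, $S\times\A^2$ is flexible in codimension one.
\end{thm}

\noindent By \cite[Theorem 0.1]{AFKKZ}, it follows that
$\mathrm{Aut}(S\times\A^2)$ acts $m$-transitively on $S\times\A^2$ for
every $m\geq1$.

\medskip

The proof in \cite{Dub15}, which builds on work of Bandman and
Makar-Limanov \cite{BML}, matches an $\A^1$-fibration $S\to\PP^1$ with one
on an auxiliary Gizatullin surface. Both fibrations are factored through
the same algebraic space, and the Danielewski fiber product trick yields a
line bundle on $S$ whose total space is flexible in codimension one. The
passage to $S\times\A^2$ then uses linearizations of line bundles and
Murthy's splitting theorem \cite{Mur}. Rigidity is deduced from a
determination of $\mathrm{Aut}(S)$ by birational geometry, a separate
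result which we neither use nor reprove. Flexibility at \emph{every} point
of $S\times\A^2$ was recently observed by Gaifullin, Pal and Perepechko
\cite[Proposition 3.4]{GPP}, who add a further step to this construction.

Our proof replaces all of this by two observations. First, if
$\ell\subset V$ is a line disjoint from $L$, then $S\setminus\ell$ is a
Danielewski surface $rs=P(t)$, hence is flexible. Two such open subsets
cover $S$. Second, if $f=g=0$ are equations of $\ell$ and $u,v$ are
coordinates on $\A^2$, then the function $h=fu+gv$ vanishes over $\ell$ and
is a fiber coordinate over $S\setminus\ell$. So the vector field of a
$\Ga$-action on $S\setminus\ell$ has a lift which annihilates $h$, and a
power of $h$ clears its poles. The equation of $S$ which exhibits these
open subsets also gives rigidity, by a comparison of degrees. The only
geometric result we quote is the classical description of the $27$ lines.

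Several of the tools are well known. Clearing poles by a power of an
invariant function is the usual way to obtain a $\Ga$-action from a
principal cylinder \cite{KPZ}. It is applied to products in
\cite{Dub09,GPP,Pol}. Coverings by affine spaces or by flexible open
subsets were used for universal torsors in \cite{APS} and for affine cones
in \cite{MPS}, and Lemma \ref{lem:Lift} is a counterpart of that idea for
trivial bundles. The combination of a weight filtration with the degree
function of a derivation is Makar-Limanov's method \cite{ML}.

\medskip

Section 1 recalls some facts on locally nilpotent derivations and proves
the lifting lemma. In Section 2 we find an equation for $S$, and read off
from it both rigidity and the flexible open subsets. Section 3 concludes
the proof of Theorem \ref{thm:Main}.

\section{Preliminaries on rigidity and flexibility}

\subsection{Locally nilpotent derivations and flexible points}

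Varieties are irreducible and defined over $\CC$. The $\Ga$-actions on an
affine variety $X$ are the flows $\exp(\lambda\partial)$ of the locally
nilpotent derivations $\partial$ of $\OO(X)$, see \cite[Chapter 1]{Fre}. We
view these derivations as vector fields on $X$.

\begin{defn}
A smooth affine variety $X$ is \emph{rigid} if $\OO(X)$ has no nonzero
locally nilpotent derivation. A point $\xi\in X$ is \emph{flexible} if the
values at $\xi$ of the locally nilpotent derivations of $\OO(X)$ span
$T_\xi X$, and $X$ is \emph{flexible} if all its points are.
\end{defn}

\noindent The set of flexible points is clearly invariant under
$\mathrm{Aut}(X)$.

\begin{parn}\label{par:Dan}
A smooth surface $\{rs=P(t)\}\subset\A^3$, with $P$ nonconstant, is
flexible. This is known \cite{AKZ}, and is checked as follows. The
triangular derivations
\[
s\,\partial_t+P'(t)\,\partial_r\qquad\text{and}\qquad
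r\,\partial_t+P'(t)\,\partial_s
\]
annihilate $rs-P(t)$, and their values are independent wherever
$P'(t)\neq0$. At a point where $P'(t)=0$, smoothness forces $s\neq0$ or
$r\neq0$. The two flows send $t$ to $t+\lambda s$ and $t+\lambda r$, so one
of them moves this point to a point where $P'(t)\neq0$.
\end{parn}

\begin{parn}\label{par:Deg}
Let $\delta$ be a locally nilpotent derivation of a $\CC$-domain $R$. For
$f\in R\setminus\{0\}$, let $\deg f$ be the degree in $\lambda$ of
$\exp(\lambda\delta)(f)\in R[\lambda]$. Since $\exp(\lambda\delta)$ is a
ring homomorphism, we have $\deg fg=\deg f+\deg g$ and
$\deg(f-g)\leq\max(\deg f,\deg g)$. Moreover $\deg f=0$ if $\delta f=0$,
and $\deg f=\deg\delta f+1$ otherwise. Hence, for nonzero $f,g\in R$,
\begin{equation}\label{eq:Div}
\deg f>0\ \text{ and }\ \delta f\in gR\quad\Longrightarrow\quad
\deg f>\deg g.
\end{equation}
\end{parn}

\subsection{Lifting flexibility from an open subset to the cylinder}

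\begin{lem}\label{lem:Lift}
Let $X$ be a smooth affine variety and let $f,g\in\OO(X)$. If
$U=X\setminus\{f=g=0\}$ is a flexible affine variety, then every point of
$U\times\A^2$ is a flexible point of $X\times\A^2$.
\end{lem}

\begin{proof}
Write $B=\OO(X\times\A^2)=\OO(X)[u,v]$. Since $f$ and $g$ have no common
zero on the affine variety $U$, there are $f_1,g_1\in\OO(U)$ with
$ff_1+gg_1=1$. Put
\[
\begin{pmatrix}h\\ k\end{pmatrix}=
\begin{pmatrix}f&g\\ -g_1&f_1\end{pmatrix}
\begin{pmatrix}u\\ v\end{pmatrix}.
\]
The matrix has determinant $1$. The function $h=fu+gv$ belongs to $B$, and
the principal open subset $\{h\neq0\}$ of $X\times\A^2$ is contained in
$U\times\A^2$. Therefore
\[
B\ \subset\ \OO(U)[u,v]=\OO(U)[h,k]\ \subset\ B[h^{-1}].
\]
A locally nilpotent derivation $\partial$ of $\OO(U)$ extends to a locally
nilpotent derivation $\tilde\partial$ of the polynomial ring $\OO(U)[h,k]$
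with $\tilde\partial h=\tilde\partial k=0$. For $N$ large,
$h^N\tilde\partial$ sends a finite set of generators of $B$ into $B$, so it
restricts to a derivation of $B$. This derivation is locally nilpotent,
because $(h^N\tilde\partial)^n=h^{Nn}\tilde\partial^n$.

Let $\eta$ be a point lying over $\xi\in U$. Since
$(f(\xi),g(\xi))\neq(0,0)$, we may assume after a translation of $\A^2$
that $h(\eta)=1$. The value of $h^N\tilde\partial$ at $\eta$ then projects
to the value of $\partial$ at $\xi$. As $\partial$ varies, these
projections span $T_\xi X$. The kernel of the projection is spanned by
$\partial_u$ and $\partial_v$, so $\eta$ is flexible.
\end{proof}

\section{Rigid cubic surfaces and their flexible charts}

We keep the notation of Theorem \ref{thm:Main}. The surface $S$ is smooth,
and it is closed in $\PP^3\setminus H\simeq\A^3$.

\subsection{An equation adapted to a line}

\begin{parn}\label{par:Lines}
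A smooth cubic surface is the blow-up of $\PP^2$ at six points
$p_1,\ldots,p_6$ in general position. Its lines are the exceptional curves
$E_i$, the proper transforms $L_{ij}$ of the lines $p_ip_j$, and the proper
transforms $\Gamma_i$ of the conics through the five points other than
$p_i$ \cite[Chapter IV]{Bea}. For distinct $i,j,k$, each of the triples
$\{E_i,E_j,E_k\}$, $\{L_{ij},L_{jk},L_{ik}\}$ and
$\{\Gamma_i,\Gamma_j,\Gamma_k\}$ consists of pairwise disjoint lines. So
there are lines $\ell_1,\ell_2\subset V$ such that $L,\ell_1,\ell_2$ are
pairwise disjoint.
\end{parn}

\begin{lem}\label{lem:Eq}
Let $\ell\subset V$ be a line disjoint from $L$. There are affine
coordinates $x,y,z$ on $\PP^3\setminus H$ in which $\ell$ is given by
$y=z=0$ and $S$ is given by
\begin{equation}\label{eq:S}
z\,(z+b(x))=y\,(xy+a(x)),
\end{equation}
where $b$ is a monic quadratic polynomial and $a$ is a polynomial of degree
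at most two.
\end{lem}

\begin{proof}
Let $p$ be the point $L\cap C$. The line $\ell$ meets $H$ in a single point
$q$, which lies on $C\setminus L$. The lines $L$, $pq$ and $T_qC$ form a
triangle in $H$. So we can choose homogeneous coordinates $[x:y:z:w]$ such
that $H=\{w=0\}$, $L=\{x=w=0\}$, and $\{y=0\}$ and $\{z=0\}$ are the planes
joining $\ell$ to $pq$ and to $T_qC$ respectively. Then $\ell=\{y=z=0\}$,
$p=[0:0:1:0]$ and, after rescaling $z$, the conic $C$ is given in $H$ by
$xz=y^2$. Since $V$ contains $\ell$, its equation has the form
\[
x(xz-y^2)+w\bigl(\alpha z^2+\beta yz+\gamma y^2+y\,m(x,w)+z\,n(x,w)\bigr)=0,
\]
with $\alpha,\beta,\gamma\in\CC$ and linear forms $m,n$. Smoothness at $p$
means that $\alpha\neq0$, and we rescale $w$ so that $\alpha=1$. Setting
$w=1$ and substituting $z-\beta y/2$ for $z$, we obtain
\[
z\,(z+x^2+n)=\bigl(x-\gamma+\tfrac{\beta^2}{4}\bigr)y^2
+\bigl(\tfrac{\beta}{2}(x^2+n)-m\bigr)y .
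\]
A translation of $x$ turns this into \eqref{eq:S}. Both substitutions
preserve the line $y=z=0$.
\end{proof}

\subsection{Rigidity}

Equation \eqref{eq:S} presents $S$ as a deformation of the Du Val
singularity $z(z+x^2)=xy^2$ of type $D_5$. It is known that this singular
surface has no nontrivial $\Ga$-action (see \cite{Miy}), but we include a
direct argument.

\begin{prop}\label{prop:Rigid}
The surface $S$ is rigid.
\end{prop}

\begin{proof}
Write $S$ in the form \eqref{eq:S} and give $x,y,z$ the weights $2,3,4$.
Let $A_n\subset\OO(S)$ be the image of the space of polynomials of weight
at most $n$. The form of top weight of \eqref{eq:S} is $z(z+x^2)-xy^2$, so
\[
R=\bigoplus_n A_n/A_{n-1}\simeq\CC[x,y,z]/\bigl(z(z+x^2)-xy^2\bigr).
\]
This ring is a domain, by Eisenstein's criterion at the prime $x$. Suppose
that $\partial$ is a nonzero locally nilpotent derivation of $\OO(S)$. Let
$d$ be the least integer such that $\partial x\in A_{2+d}$,
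$\partial y\in A_{3+d}$ and $\partial z\in A_{4+d}$. Then
$\partial A_n\subset A_{n+d}$ for all $n$, so $\partial$ induces a locally
nilpotent derivation $\delta$ of $R$, homogeneous of weight $d$. It is
nonzero by the minimality of $d$. Let $\deg$ be its degree function, as in
\S\ref{par:Deg}.

Call the two elements $z$ and $z+x^2$ of $R$ $z_1$ and $z_2$, in such an
order that $\deg z_1\leq\deg z_2$. We have
\[
z_1z_2=xy^2,\qquad z_2-z_1=\pm x^2,\qquad\text{and hence}\quad z_1^2\in xR.
\]
The first relation gives $\deg z_1+\deg z_2=\deg x+2\deg y$, and the second
gives $\deg z_2\geq2\deg x$. Therefore
\begin{align}
2\deg z_1&\leq\deg x+2\deg y,\label{eq:I}\\
\deg x+\deg z_1&\leq2\deg y.\label{eq:II}
\end{align}
If $\deg z_1$ were zero, the three relations, read from right to left,
would show that $x$, $z_2$ and $y$ have degree zero, contrary to
$\delta\neq0$. So $\deg z_1>0$, and then $\deg y>0$ by \eqref{eq:II}.

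Since $x$ and $z$ have even weights, every homogeneous element of odd
weight lies in $yR$. If $d$ is even, then $\delta y\in yR$, and
\eqref{eq:Div} gives the absurdity $\deg y>\deg y$. If $d$ is odd, then
$\delta z_1$ and $\delta x$ lie in $yR$. So $\deg z_1>\deg y$ by
\eqref{eq:Div}, hence $\deg x>0$ by \eqref{eq:I}, hence $\deg x>\deg y$ by
\eqref{eq:Div} again. This contradicts \eqref{eq:II}.
\end{proof}

\subsection{Flexible charts}

\begin{prop}\label{prop:Chart}
For every line $\ell\subset V$ disjoint from $L$, the surface
$U=S\setminus\ell$ is isomorphic to $\{rs=P(t)\}\subset\A^3$ for some
polynomial $P$ of degree five. In particular, $U$ is affine and flexible.
\end{prop}

\begin{proof}
In the coordinates of Lemma \ref{lem:Eq}, the rational function
$t=(z+b(x))/y=(xy+a(x))/z$ is regular on $U=S\setminus\{y=z=0\}$. Its graph
is contained in the closed subset $W\subset\A^4$ defined by
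\[
ty=z+b(x),\qquad tz=xy+a(x).
\]
Conversely, these two equations imply \eqref{eq:S}. No point of $W$ has
$y=z=0$, since all four factors in \eqref{eq:S} would then vanish, giving a
singular point of $S$. So $W$ is exactly the graph of $t$, and $U\simeq W$.

Eliminating $z=ty-b(x)$ identifies $W$ with the surface
\[
(t^2-x)\,y=a(x)+t\,b(x)
\]
in $\A^3$. Put $s=t^2-x$. The right-hand side becomes $P(t)+sG(s,t)$, where
$G$ is a polynomial and $P(t)=a(t^2)+t\,b(t^2)$ has degree five. In the
coordinates $r=y-G(s,t)$, $s$, $t$ of $\A^3$, the equation reads $rs=P(t)$.
As $U$ is smooth, it is flexible by \S\ref{par:Dan}.
\end{proof}

\section{Flexibility gained}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Rigidity is Proposition \ref{prop:Rigid}. Let $\ell_1,\ell_2$ be as in
\S\ref{par:Lines} and put $U_i=S\setminus\ell_i$. Since $\ell_i\cap S$ is a
line in $\A^3$, it is the common zero set of two regular functions on $S$.
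By Proposition \ref{prop:Chart}, $U_i$ is affine and flexible. So by Lemma
\ref{lem:Lift} every point of $U_i\times\A^2$ is a flexible point of
$S\times\A^2$. Finally $S=U_1\cup U_2$, because $\ell_1$ and $\ell_2$ are
disjoint.
\end{proof}

\begin{rem}
Lemma \ref{lem:Lift} remains true for
$U=X\setminus\{f_1=\cdots=f_n=0\}$, with $\A^{n+1}$ in place of $\A^2$.
Indeed, elementary operations over $\OO(U)$ transform the row
$(f_1,\ldots,f_n,0)$ into $(f_1,\ldots,f_n,1)$ and then into
$(0,\ldots,0,1)$. So it is the first row of an invertible matrix, and the
same proof applies with $h=\sum f_iu_i$. Consequently, if a smooth affine
variety $X$ is covered by flexible affine open subsets, then $X\times\A^m$
is flexible for all large $m$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AFKKZ} I. Arzhantsev, H. Flenner, S. Kaliman, F. Kutzschebauch and
M. Zaidenberg, \emph{Flexible varieties and automorphism groups}, Duke
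Math. J. 162 (2013), 767--823.

\bibitem{AKZ} I. Arzhantsev, K. Kuyumzhiyan and M. Zaidenberg, \emph{Flag
varieties, toric varieties, and suspensions: three instances of infinite
transitivity}, Mat. Sb. 203 (2012), no. 7, 3--30.

\bibitem{APS} I. Arzhantsev, A. Perepechko and H. S\"u\ss, \emph{Infinite
transitivity on universal torsors}, J. Lond. Math. Soc. (2) 89 (2014),
762--778.

\bibitem{BML} T. Bandman and L. Makar-Limanov, \emph{On
$\mathbb{C}$-fibrations over projective curves}, Michigan Math. J. 56
(2008), 669--686.

\bibitem{Bea} A. Beauville, \emph{Complex algebraic surfaces}, 2nd ed., LMS
Student Texts 34, Cambridge University Press, 1996.

\bibitem{Dub09} A. Dubouloz, \emph{The cylinder over the Koras--Russell
cubic threefold has a trivial Makar-Limanov invariant}, Transform. Groups
14 (2009), 531--539.

\bibitem{Dub15} A. Dubouloz, \emph{Flexible bundles over rigid affine
surfaces}, Comment. Math. Helv. 90 (2015), 121--137; arXiv:1304.4189.

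\bibitem{Fre} G. Freudenburg, \emph{Algebraic theory of locally nilpotent
derivations}, Encyclopaedia Math. Sci. 136, Springer, 2006.

\bibitem{GPP} S. Gaifullin, A. Pal and A. Perepechko, \emph{Flexibility of
products of affine varieties}, preprint arXiv:2612.15476.

\bibitem{KPZ} T. Kishimoto, Yu. Prokhorov and M. Zaidenberg, \emph{Group
actions on affine cones}, in: Affine algebraic geometry, CRM Proc. Lecture
Notes 54, Amer. Math. Soc., 2011, 123--163.

\bibitem{ML} L. Makar-Limanov, \emph{On the hypersurface
$x+x^2y+z^2+t^3=0$ in $\mathbb{C}^4$ or a $\mathbb{C}^3$-like threefold
which is not $\mathbb{C}^3$}, Israel J. Math. 96 (1996), 419--429.

\bibitem{MPS} M. Micha\l ek, A. Perepechko and H. S\"u\ss, \emph{Flexible
affine cones and flexible coverings}, Math. Z. 290 (2018), 1457--1478.

\bibitem{Miy} M. Miyanishi, \emph{Singularities of normal affine surfaces
containing cylinderlike open sets}, J. Algebra 68 (1981), 268--275.

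\bibitem{Mur} M. P. Murthy, \emph{Vector bundles over affine surfaces
birationally equivalent to a ruled surface}, Ann. of Math. (2) 89 (1969),
242--253.

\bibitem{Pol} P.-M. Poloni, \emph{The cylinder over the Russell cubic
threefold is flexible}, preprint arXiv:2609.14090.

\end{thebibliography}

\end{document}
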